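\documentclass[10pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\tilde}{\widetilde}
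\renewcommand{\bar}{\overline}
\numberwithin{equation}{section}

\begin{document}

\title[]{Optimal windows in the pointwise Weyl law for quantized interval maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how fast the spectral window $I$ may shrink in the pointwise Weyl law for the $n\times n$ unitary matrices that quantize a piecewise linear interval map. For every quantization of an ergodic map of entropy $h$, in every admissible dimension, the remainder at most coordinates is at most $(h+o(1))/(2\log n)$, and this constant cannot be lowered in general. This removes the arithmetic and slope hypotheses from a theorem of Shou. When the free phases of the quantization are random, the law holds with probability tending to one if and only if $n|I|/\log n\to\infty$, and all eigenvectors have sup norm $O(\sqrt{\log n/n})$. For the doubling map we also construct deterministic quantizations near both extremes.
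\end{abstract}

\maketitle

\section{Introduction}

Since the work of Kottos and Smilansky \cite{KS}, unitary evolutions on large graphs have served as a testing ground for the conjectures of quantum chaos. Pako\'nski, \.Zyczkowski and Ku\'s \cite{PZK} attached such evolutions to a piecewise linear, measure-preserving map $S$ of $[0,1]$. Cutting the interval into $n$ equal cells turns $S$ into a Markov matrix $P_n$, and a quantization of $S$ is any unitary $U_n$ with $|(U_n)_{xy}|^2=(P_n)_{xy}$. Berkolaiko, Keating and Smilansky \cite{BKS} proved quantum ergodicity for these matrices. The rows of a quantization can be multiplied by arbitrary phases, and with random phases the spectrum numerically resembles that of a Haar unitary \cite{PZK,Tanner}.

Shou \cite{Shou} proved a pointwise Weyl law for this model: with few exceptions, the diagonal entries of the spectral projection onto an arc $I$ are $(1+o(1))|I|/2\pi$. That theorem requires all slopes of $S$ to be at least two in modulus. It also requires $|I|K(n)\to\infty$, where $K(n)=O(\log n)$ measures how often the least common multiple of the slopes divides $n$. For a typical $n$ it therefore gives no information, except for the doubling map, which is treated separately there. A similar law for the quantized baker's map, with $|I|\log n\to\infty$, was proved in \cite{ShouBaker}. The logarithm is the Ehrenfest time, as in B\'erard's remainder estimate on negatively curved manifolds \cite{Berard,Savale}.

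For random regular graphs, and for complete graphs with Haar vertex matrices, Maltsev and Osman \cite{MO} have computed the variance of linear eigenvalue statistics in polynomially small windows. We know of no earlier pointwise result below the logarithmic scale for the graphs of interval maps.

In this article we find the optimal windows in both the worst case and the typical case. For arbitrary quantizations we remove the condition on $n$, replace the slope condition by a necessary one, and control the evolution up to twice the Ehrenfest time. This gives a remainder with the best possible constant. For random phases we show that the exact threshold is $|I|\asymp\log n/n$, a logarithmic factor above the mean level spacing. No ergodicity is needed for either result.

\section{Set-up and main results}

\subsection{Set-up}
Let $S:[0,1]\to[0,1]$ satisfy the following conditions.
\begin{enumerate}[(i)]
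\item $S$ preserves Lebesgue measure.
\item $S$ is affine on each \emph{atom} $A_j=(\frac{j-1}{M_0},\frac j{M_0})$, $1\le j\le M_0$.
\item The endpoints of each $S(A_j)$ lie in $\frac1{M_0}\Z$.
\item[(iv$'$)] No iterate $S^t$, $t\ge1$, maps an atom affinely onto itself.
\end{enumerate}
The first three are those of \cite{Shou}, and they force the slopes to be nonzero integers. Condition (iv$'$) holds if no slope is $\pm1$, as assumed in \cite{Shou}, and also whenever $S$ is ergodic. Put $s=\max|S'|\ge2$ and $\lambda=2^{-1/(2M_0)}$.

For $n\in M_0\N$ the \emph{cells} are $E_x=(\frac{x-1}n,\frac xn)$. Draw an edge $x\to y$ if $E_y\subset S(E_x)$. Let $(P_n)_{xy}=1/|S'(E_x)|$ in that case and $(P_n)_{xy}=0$ otherwise. This matrix is doubly stochastic, so in-degrees and out-degrees are at most $s$. We consider those $n$ for which a quantization $U_n$ exists. Let $\dist(x,y)$ be the least positive length of a path from $x$ to $y$, and let $\ell(x)=\dist(x,x)$. Lemma~\ref{lem:paths} will show that
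\begin{equation}\label{eq:loops}
\#\{x:\ell(x)\le m\}\le4M_0s^m.
\end{equation}

The matrix $P_{M_0}$ is a direct sum of irreducible blocks. We call the corresponding unions of atoms \emph{components}. Let $h_x$ be the average of $\log|S'|$ over the component containing $E_x$, and let $h=\int_0^1\log|S'|$ be the Kolmogorov--Sinai entropy. If $S$ is ergodic, then $h_x=h$ for all $x$.

Given an orthonormal eigenbasis $(\psi^{(j)})$ of a quantization, with eigenvalues $e^{i\theta_j}$, and an arc $I\subset\R/2\pi\Z$, put
\[
\mu_x(I)=\sum_{j:\theta_j\in I}|\psi^{(j)}_x|^2.
\]
The conclusion of \cite[Theorem 2.1]{Shou} for arcs $I(n)$ of positive length is that, for some $\epsilon_n\to0$,
\begin{equation}\label{eq:law}
\Big|\mu_x(I(n))-\frac{|I(n)|}{2\pi}\Big|\le\epsilon_n|I(n)|\quad\text{for all but }\epsilon_nn|I(n)|\text{ coordinates }x.
\end{equation}
Throughout, $n$ is large and $L=\log n$. Constants $C,c>0$ depend on $S$ and on fixed parameters, and may change from line to line. We write $U^t_{xy}$ for $(U^t)_{xy}$ and usually drop the subscript $n$.

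\subsection{Pointwise Weyl law for every quantization}

\begin{thm}[worst case]\label{thm:all}
Let $S$ satisfy (i)--(iii) and (iv$'$).
\begin{enumerate}[(a)]
\item For every quantization, coordinate $x$ and arc $I$,
\[
\Big|\mu_x(I)-\frac{|I|}{2\pi}\Big|\le C\Big(|I|\lambda^{\ell(x)}+\frac1{\log n}\Big).
\]
In particular \eqref{eq:law} holds whenever $|I(n)|\log n\to\infty$.
\item For each $\epsilon>0$ there are $c>0$ and sets $G_n$ with $\#G_n\ge n-n^{1-c}$ such that, for every quantization, every $x\in G_n$ and every arc $I$,
\[
\Big|\mu_x(I)-\frac{|I|}{2\pi}\Big|\le\frac{h_x+\epsilon}{2\log n}.
\]
\end{enumerate}
\end{thm}

\begin{rmk}
\begin{enumerate}[(i)]
\item Condition (iv$'$) is necessary. If it fails for $S^t$, then $e_x$ is an eigenvector of $U^{2t}$ for at least $n/M_0$ coordinates, and these $\mu_x$ are supported on at most $2t$ points.
\item The proof in \cite{Shou} gives a remainder of size $1/K(n)$, which is at least $\log s/\log n$. The constant $h/2$ is attained in Theorem~\ref{thm:ex}(a), and for maps of nonconstant slope in Remark~\ref{rmk:tower}. We do not claim that it is attained for every $S$ and every sequence of dimensions.
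\end{enumerate}
\end{rmk}

Summing (b) over $x$ gives the following.

\begin{cor}[Weyl law]\label{cor:weyl}
Uniformly over quantizations and arcs,
\[
\Big|\#\{j:\theta_j\in I\}-\frac{n|I|}{2\pi}\Big|\le(h+o(1))\frac n{2\log n}.
\]
In particular the right side bounds every multiplicity.
\end{cor}

\subsection{Random phases and overview}
Fix any quantization $U_n$, and let $\Phi$ be diagonal with independent entries uniform on $[0,2\pi)$. Then $e^{i\Phi}U_n$ is again a quantization.

\begin{thm}[typical case]\label{thm:random}
Let $S$ satisfy (i)--(iii) and (iv$'$), and define $\mu_x$ from $U=e^{i\Phi}U_n$.
\begin{enumerate}[(a)]
\item For each $D>0$, with probability at least $1-n^{-D}$, all coordinates $x$ and all arcs $I$ satisfy
\[
\Big|\mu_x(I)-\frac{|I|}{2\pi}\Big|\le C\bigg(|I|\big(\lambda^{\ell(x)}+n^{-c}\big)+\sqrt{\frac{|I|\log n}n}+\frac{\log n}n\bigg).
\]
\item For each $A_0>0$ there is $\delta>0$ with the following property. If $|I|\le A_0\log n/n$, then with probability at least $\delta$, at least $n^\delta$ coordinates have $\mu_x(I)\le(1-\delta)|I|/2\pi$.
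\end{enumerate}
Consequently, \eqref{eq:law} has probability tending to one for some $\epsilon_n\to0$ if and only if
\[
n|I(n)|/\log n\to\infty.
\]
\end{thm}

The last assertion follows from (a), (b) and \eqref{eq:loops}. Taking $I$ to be a point in (a) gives delocalization of the same order as for a Haar unitary.

\begin{cor}[delocalization]
With probability at least $1-n^{-D}$, every unit eigenvector $\psi$ of $e^{i\Phi}U_n$ satisfies $\max_x|\psi_x|\le C\sqrt{\log n/n}$.
\end{cor}

The proof of Theorem~\ref{thm:random} has three steps. First, integration by parts in $\Phi$ shows that the squared entries of the resolvent nearly evolve by the classical chain $P_n$. This reaches windows of length $(\log n)^C/n$. The step is modelled on the diffusion equation for band matrices \cite{EKYY} and on recursive moment estimates \cite{LS}.

Second, we show that every vector in a small spectral window has Gaussian absolute moments. For this we move the phases by a Cauchy process, along which the resolvent is an exact martingale. This combines Lloyd's identity \cite{Lloyd} with the method of characteristics \cite{vSW}. A different jump process was recently used by Henheik and Knowles \cite{HK} to reach the scale $\log n/n$ for Erd\H os--R\'enyi graphs.

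Third, the fourth moments bound the variance of this martingale without logarithmic loss. Its jumps are too large for Bernstein's inequality. We instead choose the worst entry at the final time and reverse the flow, so that the jumps of that entry become typical.

\subsection{The doubling map and its relatives}
For $S(u)=du\pmod 1$, deterministic quantizations already show very different behaviours.

\begin{thm}[two explicit quantizations]\label{thm:ex}
Fix $d\ge2$, and let $S(u)=du\pmod1$ and $n=d^K$.
\begin{enumerate}[(a)]
\item There is a quantization with $U^{2K+1}=1$. For it, $\sup_I|\mu_x(I)-|I|/2\pi|\ge1/(2K+1)\sim h/(2\log n)$ at every $x$.
\item If $d$ is prime, there is a quantization whose eigenvalues are distinct $(n+1)$th roots of unity and for which, uniformly in $I$,
\[
\frac1n\sum_x\Big|\mu_x(I)-\frac{|I|}{2\pi}\Big|^2\le\frac{n|I|+1}{n^{2-o(1)}}.
\]
Thus $\mu_x(I)\sim|I|/2\pi$ at $n-o(n)$ coordinates once $|I|\ge n^{-1+\epsilon}$.
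\end{enumerate}
\end{thm}

\subsection{Outline}
Section~\ref{sec:paths} counts paths in the graph, and Section~\ref{sec:all} proves Theorem~\ref{thm:all}. The three steps for Theorem~\ref{thm:random} occupy Sections~\ref{sec:resolvent}, \ref{sec:gauss} and \ref{sec:random}. Theorem~\ref{thm:ex} is proved in Section~\ref{sec:ex}.

\section{Properties of the map $S$ and its graphs}\label{sec:paths}

A \emph{$t$-cylinder} is a nonempty set $Z=A_{j_0}\cap S^{-1}A_{j_1}\cap\dots\cap S^{-(t-1)}A_{j_{t-1}}$. By (iii) and induction, it is an interval that $S^{t-1}$ maps affinely onto $A_{j_{t-1}}$. Let $m_Z\in\Z$ be the slope of $S^t$ on $Z$. An atom of slope $\pm1$ is mapped onto an atom, so by (iv$'$) no orbit visits $M_0$ such atoms in a row. Hence
\begin{equation}\label{eq:cyl}
\tfrac12\lambda^{-2t}\le|m_Z|\le s^t,\qquad 1/M_0\le|m_Z||Z|\le1.
\end{equation}
Likewise, a path $x_0\to\dots\to x_t$ determines the interval $\bigcap_jS^{-j}E_{x_j}$, which lies in one $t$-cylinder $Z$ and is mapped by $S^t$ onto $E_{x_t}$. The path is determined by $Z$ and $x_t$, and the product of the entries of $P$ along it is $1/|m_Z|$. In particular $P^t_{xy}=n|E_x\cap S^{-t}E_y|$.

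\begin{lem}[paths and loops]\label{lem:paths}
Let $j,k\ge0$ and $t=j+k$.
\begin{enumerate}[(a)]
\item $P^t_{xy}\le M_0/n+4\lambda^{2t}$.
\item If $M_0s^t\le n$, then $|U^t_{xy}|^2\le2P^t_{xy}$ and $|U^t_{xy}|\le\sum_b|U^j_{xb}||U^k_{by}|\le3\lambda^t$.
\item Let $k\ge1$. At most $2M_0s^k$ vertices lie on a closed path of length $k$. If $M_0s^t\le n$, then $\sum_b|U^j_{xb}||U^k_{bb}|\le C\lambda^t$.
\item For $t\ge1$ and $\delta>0$, the set $\{u:|S^tu-u|\le\delta\}$ has measure at most $4M_0\delta$.
\item Let $x,y$ lie in a component with $n'$ cells. The average of $P^T_{xy}$ over any $M_0!$ consecutive times $T\ge CL$ is $1/n'+O(n^{-2})$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Paths from $x$ to $y$ correspond to distinct cylinders meeting $E_x$. All but two of these lie inside $E_x$, and for them we use $1/|m_Z|\le M_0|Z|$. For the other two we use $1/|m_Z|\le2\lambda^{2t}$.

(b) Now every $t$-cylinder has length at least $1/n$. So there are at most two paths, each with amplitude at most $\sqrt2\lambda^t$ in modulus.

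(c) If a closed path at $b$ has cylinder $Z$, then the affine branch $S^k|_Z$ has a fixed point in $\bar{E_b}$. This branch is not the identity, by (iv$'$). So each of the at most $M_0s^k$ cylinders accounts for at most two vertices. The cells reached from $x$ in $j$ steps lie in two intervals of length at most $s^j/n\le1/(M_0s^k)$. These meet at most four $k$-cylinders. The sum therefore has at most eight nonzero terms, and (b) applies.

(d) We may assume $\delta<1/M_0$. If $m_Z\ne1$, the set meets $Z$ in measure at most $2\delta/|m_Z-1|\le4M_0\delta|Z|$. If $m_Z=1$, then $S^t$ translates $Z$ by a nonzero multiple of $1/M_0$, and the set misses $Z$.

(e) Up to measure $O(\lambda^{2t})$, the cell $E_x$ is a union of $t$-cylinders. If $Z$ has last atom $A_i$, if $E_y\subset A_{i'}$ and if $T\ge t$, then $|Z\cap S^{-T}E_y|=|Z|(P_{M_0}^{T-t+1})_{ii'}M_0/n$. Averaged over a period, the powers of an irreducible block of $P_{M_0}$ converge exponentially to the constant matrix. Take $t$ and $T-t$ to be at least a large multiple of $L$.
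\end{proof}

\section{Proof of Theorem~\ref{thm:all}}\label{sec:all}

\subsection{Fourier series approximation}
As in \cite{Shou}, we use the Selberg polynomials \cite[Chapter 1]{Montgomery}. For each $T\ge1$ these are trigonometric polynomials $f^-\le\one_I\le f^+$ of degree at most $T$ such that $|f^\pm-\one_I|$ has mean $1/(T+1)$. Their Fourier coefficients are thus at most $2$ in modulus, and more precisely at most $|I|/2\pi+1/(T+1)$. Since $\int e^{it\theta}d\mu_x=U^t_{xx}$,
\begin{equation}\label{eq:selberg}
\Big|\mu_x(I)-\frac{|I|}{2\pi}\Big|\le\frac1{T+1}+2\Big(\frac{|I|}{2\pi}+\frac1{T+1}\Big)\sum_{t=1}^T|U^t_{xx}|.
\end{equation}
For $T=\lfloor\log_s(n/M_0)\rfloor$ the sum is at most $C\lambda^{\ell(x)}$, by Lemma~\ref{lem:paths}(b). Together with \eqref{eq:loops}, this proves part (a).

\subsection{Twice the Ehrenfest time}
Part (b) follows from \eqref{eq:selberg} with $T=2t_1$ and the next proposition. Reaching twice the Ehrenfest time by splitting the evolution in two is familiar from entropy bounds for eigenfunctions, see \cite{AN}.

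\begin{prop}
Fix $\epsilon>0$ and a component on which $h_x=h'$. Let $t_1=\lfloor L/(h'+\epsilon/2)\rfloor$. Outside a set of at most $n^{1-c}$ cells that does not depend on $U$, every cell $x$ of the component satisfies $|U^t_{xx}|\le n^{-c}$ for $1\le t\le2t_1$.
\end{prop}

\begin{proof}
Define $\gamma>0$ by $1-\gamma=(h'+\epsilon/4)/(h'+\epsilon/2)$. Call a cell of the component \emph{regular} if it lies in a $t_1$-cylinder with $|m_Z|\le n^{1-\gamma}$. Under Lebesgue measure on the component, the successive atoms of an orbit form a stationary irreducible Markov chain, and $\log|m_Z|$ is an additive functional with mean $h't_1$. By the large deviation bound for finite chains \cite[\S3.1]{DZ}, the cylinders with $|m_Z|>n^{1-\gamma}$ have total measure at most $n^{-c}$. By \eqref{eq:cyl} there are at most $M_0n^{1-\gamma}$ other cylinders, each with two endpoints. So at most $n^{1-c}$ cells are irregular.

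Let $x$ be regular and $j\le t_1$. Then $S^j(E_x)$ is an interval of length at most $n^{-\gamma}$. Also, at most one path of length $j$ leads from $x$ to a given $y$, so $|U^j_{xy}|^2=P^j_{xy}$. Write $t=j+k$ with $0\le j,k\le t_1$. The columns of $U^k$ are unit vectors, so Cauchy--Schwarz gives
\[
|U^t_{xx}|^2=\Big|\sum_yU^j_{xy}U^k_{yx}\Big|^2\le\beta_t(x):=\sum_{y:P^k_{yx}>0}P^j_{xy}.
\]
Summed over the component, $\frac1n\sum_x\beta_t(x)$ is the measure of the union of the sets $E_x\cap S^{-j}E_y$ with $P^k_{yx}>0$. Irregular $y$ contribute at most $n^{-c}$, by invariance of the measure. If $y$ is regular and $u$ lies in such a set, then $u$ and $S^tu$ both lie in $S^k(E_y)$, so $|S^tu-u|\le n^{-\gamma}$. Lemma~\ref{lem:paths}(d) now gives $\frac1n\sum_x\beta_t(x)\le n^{-c}$. Sum over $t\le2t_1$ and apply Markov's inequality.
\end{proof}

\section{Resolvent estimates for random phases}\label{sec:resolvent}

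In Sections~\ref{sec:resolvent}--\ref{sec:random}, $U=e^{i\Phi}U_n$ and $\tau=\lfloor\frac15\log_s(n/M_0)\rfloor$. Since $U$ is block diagonal, we restrict it to one component and rename the number of cells in that component $n$. This changes only constants. We have $\tau\asymp L$ and $s^\tau\le n^{1/5}$, and Lemma~\ref{lem:paths}(b),(c) apply up to time $5\tau$.

An event holds \emph{with very high probability} (w.v.h.p.) if it fails with probability $O(n^{-D})$ for every $D$. We write $\|\cdot\|_p$ for norms of random variables and $\|\cdot\|$ for the operator norm. For vectors, $|v|_r$ is the $\ell^r$ norm and $|v|_{(r)}=n^{-1/r}|v|_r$.

\subsection{The resolvent}
For $z=e^{-\eta-i\theta}$ with $0<\eta\le1$, we call $N=n\eta$ the \emph{scale} of $z$ and put
\begin{equation}\label{eq:G}
\begin{gathered}
V=zU,\qquad G=(1-V)^{-1},\qquad R=V^\tau G=G-\sum_{0\le t<\tau}V^t,\\
H=G+G^*-1=(1-|z|^2)G^*G.
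\end{gathered}
\end{equation}
The matrix $H$ is the Poisson kernel of width $\eta$ and centre $\theta$, applied to $U$. Hence $c\eta\le H\le C/\eta$, and the spectral projection onto $[\theta-\eta,\theta+\eta]$ is at most $C\eta H$. By Harnack's inequality, changing $\eta$ by a factor $r\ge1$ changes $H_{bb}$ by a factor at most $Cr$.

Let $B_{xy}=\sum_{1\le t<\tau}|U^t_{xy}|$. Then $B_{xy}\le C\lambda^{\dist(x,y)}$, and the rows and columns of $B$ have $\ell^2$ norm at most $\tau$.

If row $b$ of $U$ is multiplied by a unimodular number $\omega$, then $G$ changes by
\begin{equation}\label{eq:jump}
\Delta_bG=\xi\,Ge_be_b^*(G-1),\qquad\xi=\frac{\omega-1}{G_{bb}-\omega(G_{bb}-1)}.
\end{equation}
Note that $|G_{bb}|^2-|G_{bb}-1|^2=H_{bb}>0$.

\begin{lem}\label{lem:H}
There is $c_0>0$ such that, if $\eta\le L^{-1/2}$ and $|R_{bb}|\le c_0$, then $c_0\le H_{bb}\le1/c_0$ and $|\xi|\le C|1-\omega|$.
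\end{lem}

\begin{proof}
By Lemma~\ref{lem:paths}(b), $G_{bb}-R_{bb}$ is bounded and uniformly Lipschitz in $z$. At $\eta=L^{-1/2}$ we have $\|R\|\le Ce^{-\tau\eta}/\eta=o(1)$, so there $|G_{bb}|\le C$ for every quantization. By \eqref{eq:jump}, the maximum over $\omega$ of $|G_{bb}+\Delta_bG_{bb}|$ is $|G_{bb}|/(|G_{bb}|-|G_{bb}-1|)\ge1/(2H_{bb})$. Thus $H_{bb}\ge c$ at $\eta=L^{-1/2}$. By the Lipschitz bound, $H_{bb}-2\Re R_{bb}\ge c/2$ for all smaller $\eta$. This gives the bounds on $H_{bb}$. Finally, the denominator of $\xi$ has modulus at least $H_{bb}/(|G_{bb}|+|G_{bb}-1|)$.
\end{proof}

\subsection{Integration by parts}
Fix $z,z'$ of the same scale, and mark quantities at $z'$ by a prime. Let $\cR$ be the largest modulus of an entry of $R$ or $R'$. Fix a number $\Lambda\in[\lambda^{\tau/3},1/L]$, and put $p=\lceil L^2\rceil$ and $\sigma=\lfloor\frac12\log_s(1/\Lambda)\rfloor$. Then
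\begin{equation}\label{eq:sigma}
1\le\sigma<\tau,\qquad s^\sigma\le\Lambda^{-1/2},\qquad\lambda^\sigma\le C\Lambda^c,\qquad\tau\lambda^\tau\le C\Lambda^2.
\end{equation}
Let $\partial_b=-i\partial/\partial\Phi_b$, so that $\partial_bV=e_be_b^*V$ and $\partial_b\bar f=-\bar{\partial_bf}$. Differentiating the series for $R$ gives
\[
\partial_bR_{xy}=G_{xb}R_{by}+R_{xb}\sum_{1\le k<\tau}V^k_{by}+\sum_{j,k<\tau\le j+k}V^j_{xb}V^k_{by}.
\]
So on $\{\cR\le3\Lambda\}$,
\begin{equation}\label{eq:der}
\partial_bR_{xy}=G_{xb}R_{by}+O(\Lambda^2+\Lambda B_{by}),\qquad|G_{xb}-\delta_{xb}|\le B_{xb}+3\Lambda.
\end{equation}

\begin{lem}[divergences are small]\label{lem:ibp}
Let $X$ be a homogeneous polynomial of fixed degree $k\ge1$ in the entries of $R,R'$ and their conjugates, with deterministic coefficients of total modulus $O(1)$. Let $\kappa=(\kappa_b)$ be smooth functions of the phases, and put
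\[
\cE=\Big|X-\sum_b\partial_b\kappa_b\Big|+\Lambda|\kappa|_1+L|\kappa|_2.
\]
Then $\|X\one_{\cR\le j\Lambda}\|_{2p}^2\le Cp\Lambda^k\|\cE\one_{\cR\le(j+1)\Lambda}\|_p$ for $j=1,2$.
\end{lem}

\begin{proof}
Let $\chi=\min\{1,(j+1-\cR/\Lambda)_+\}$, a Lipschitz function, and let $Y=\chi|X|\le C\Lambda^k$. On $\{\chi>0\}$, \eqref{eq:der} gives $\sum_b|\kappa_b\partial_br|\le C\Lambda\cE$ for every entry $r$ of $R$ or $R'$. Hence $\sum_b|\kappa_b\partial_bX|\le C\Lambda^k\cE$ there. Almost everywhere the gradient of $\cR$ is that of a single $|r|$, so also $\sum_b|\kappa_b\partial_b\chi|\le C\cE$. With $F=\chi^{2p}X^{p-1}\bar X^p$, integration by parts gives
\[
\E Y^{2p}=\E\Big[\Big(X-\sum_b\partial_b\kappa_b\Big)F\Big]-\sum_b\E[\kappa_b\partial_bF]\le Cp\Lambda^k\,\E[\cE\one_{\chi>0}Y^{2p-2}].
\]
Now apply H\"older's inequality.
\end{proof}

\begin{lem}[classical evolution]\label{lem:diff}
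Fix $x,y,y'$ and let $f_b=R_{by}\bar{R'_{by'}}$. For $\sigma\le T\le CL$,
\[
\Big\|\Big((P^\sigma f)_x-(z\bar{z'})^{T-\sigma}(P^Tf)_x\Big)\one_{\cR\le2\Lambda}\Big\|_{2p}\le L^C\Lambda^{2+c}.
\]
\end{lem}

\begin{proof}
We have $R=VR+V^\tau$ and $|V^\tau_{ay}|\le C\Lambda^2$. So on $\{\cR\le2\Lambda\}$,
\[
f_a=z\bar{z'}\big((Pf)_a+\zeta_a\big)+O(\Lambda^3),\qquad\zeta_a=\sum_{b\ne b'}U_{ab}\bar{U_{ab'}}\,R_{by}\bar{R'_{b'y'}}.
\]
After iterating, it suffices to bound $X=(P^t\zeta)_x$ for $\sigma\le t<T$. The coefficients $U_{ab}\bar{U_{ab'}}$ do not depend on $\Phi$, so Lemma~\ref{lem:ibp} applies.

Put the term of $X$ indexed by $(b,b')$ into $\kappa_b$ if $\dist(b',b)\ge\dist(b,b')$. Otherwise put its negative into $\kappa_{b'}$. In the first case $\dist(b',b)\ge\ell(b)/2$, and on $\{\cR\le3\Lambda\}$ equation \eqref{eq:der} gives
\[
\partial_b\big(R_{by}\bar{R'_{b'y'}}\big)=R_{by}\bar{R'_{b'y'}}+O\big(\Lambda^2(\Lambda+\lambda^{\ell(b)/2}+B_{by}+B_{by'})\big).
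\]
The second case is symmetric, with a change of sign.

The nonzero entries in a row of $U$ have equal moduli. So the coefficients in $\kappa_b$ have total modulus at most $2sw_b$, where $w_b=P^{t+1}_{xb}$. Here $|w|_1=1$ and $|w|_\infty\le C\lambda^{2\sigma}$, by Lemma~\ref{lem:paths}(a). Using \eqref{eq:loops}, for any $m\geq0$ we get
\[
\cE\le C\Lambda^2\Big(\Lambda+\sum_bw_b\lambda^{\ell(b)/2}+L|w|_2\Big)\le C\Lambda^2\big(\Lambda+\lambda^{m/2}+s^m\lambda^{2\sigma}+L\lambda^\sigma\big).
\]
With $m=\lfloor\log_s\lambda^{-\sigma}\rfloor$ this is at most $CL\Lambda^{2+c}$, and the claim follows.
\end{proof}

\subsection{Polylogarithmic scales}

\begin{prop}\label{prop:polylog}
There are $C_1,C_2$ such that, with probability at least $1-e^{-L^2}$, every $z$ of scale $N\ge L^{C_2}$ satisfies
\[
\max_{x,y}|R_{xy}|\le\Lambda(N):=\lambda^{\tau/3}+L^{C_1}N^{-1/2}\le1/L.
\]
On this event the entries of $G$ and $H$ are bounded at these scales, and $\mu_x(J)\le C|J|$ for all $x$ and all arcs with $|J|\ge L^{C_2}/n$.
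\end{prop}

\begin{proof}
Take $z'=z$, $\Lambda=\Lambda(N)$, $X=R_{xy}$ and $\kappa_b=V^\sigma_{xb}R_{by}$. We work on $\{\cR\le2\Lambda\}$. Since $R-V^\sigma R=\sum_{\tau\le t<\tau+\sigma}V^t$, we have $\sum_b\kappa_b=X+O(\Lambda^2)$. Also $\partial_bV^\sigma_{xb}=\sum_{k=1}^\sigma V^{\sigma-k}_{xb}V^k_{bb}$. So \eqref{eq:der} and Lemma~\ref{lem:paths}(b),(c) give
\[
\sum_b|\partial_b\kappa_b-\kappa_b|\le C\Lambda\sigma\lambda^\sigma+C\Lambda\sum_b|U^\sigma_{xb}|(\Lambda+B_{bb}+B_{by})\le C\Lambda(\sigma\lambda^\sigma+s^\sigma\Lambda).
\]
Further, $|\kappa|_1\le2s^\sigma\Lambda$ and $|\kappa|_2^2\le2(P^\sigma f)_x$, where $f_b=|R_{by}|^2$. For $T$ a large multiple of $L$, Lemma~\ref{lem:paths}(a) and \eqref{eq:G} give
\[
(P^Tf)_x\le\frac Cn\sum_b|R_{by}|^2\le\frac{CH_{yy}}{n(1-|z|^2)}\le\frac CN.
\]
By \eqref{eq:sigma} and Lemmas~\ref{lem:diff} and \ref{lem:ibp},
\[
\|R_{xy}\one_{\cR\le\Lambda}\|_{2p}^2\le L^C\Lambda\big(\Lambda^{1+c}+N^{-1/2}\big).
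\]
This is at most $(\Lambda/100)^2$ if we choose first $C_1$ and then $C_2$ large. Hence $\PP(\Lambda/2\le\cR\le\Lambda)\le n^250^{-2p}$.

Exclude this event for all $z$ in a grid of mesh $n^{-5}$. Both $\cR$ and $\Lambda\ge1/n$ are $n^3$-Lipschitz in $z$, so $\cR/\Lambda$ then never equals $3/4$. At $\eta=1$ we have $\cR\le2e^{-\tau}<\Lambda/2$, and continuity gives $\cR\le\Lambda$ throughout. The remaining claims follow from \eqref{eq:G} and the remarks after it.
\end{proof}

\section{Gaussian moments in small windows}\label{sec:gauss}

In this section we prove the following statement, which will remove the extra logarithms.

\begin{prop}[Gaussian moments]\label{prop:gauss}
For each integer $q\ge2$ there is $\delta_q\in(0,\frac12)$ such that w.v.h.p.\ every unit vector $\phi$ with spectral support in an arc of length $n^{\delta_q-1}$ satisfies
\begin{equation}\label{eq:gauss}
\Big|n^{q-1}\sum_a|\phi_a|^{2q}-q!\Big|\le n^{-\delta_q}.
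\end{equation}
\end{prop}

\subsection{Averages of resolvent entries}
We write $\circ$ for the entrywise product of matrices.

\begin{lem}\label{lem:avg}
For each $q\ge1$ there are $\epsilon_q,c>0$ with the following property. Fix $\epsilon>0$, and let $z,z'$ have the same scale $N\in[n^\epsilon,n^{\epsilon_q}]$. Then w.v.h.p.
\begin{gather}
\frac1{n^2}\sum_{a,a'}|H_{aa'}|^{2j}=\frac{j!}{N^j}\big(1+O(N^{-c})\big)\quad(1\le j\le q),\label{eq:frame}\\
\|H\circ H'\|\le N^{-c}/\eta.\label{eq:had}
\end{gather}
\end{lem}

\begin{proof}
Choose $\epsilon_q$, decreasing in $q$, so small that $\lambda^{\tau/3}\le N^{-1/2}$ and $n^{-1/5}\le N^{-q-1}$. Take $\Lambda=\Lambda(N)$. Then $\cR\le\Lambda\le L^CN^{-1/2}$ w.v.h.p., and powers of $L$ can be absorbed into $N^{-c}$.

Call $(a_1,\dots,a_4)$ \emph{generic} if all paths of lengths $0,\dots,2\tau$ starting from these four vertices have distinct endpoints. All but $O(s^{2\tau})$ cells $E_a$ lie in one $2\tau$-cylinder, and then paths of equal length from $a$ do not meet. If paths of lengths $j<k$ from such an $a$ meet, then $|S^ku-S^ju|\le2s^{2\tau}/n$ on $E_a$. By Lemma~\ref{lem:paths}(d) this happens for $O(\tau^2s^{2\tau})$ cells. Finally, the paths from a given vertex meet those from $O(s^{4\tau})$ other vertices. So all but a fraction $O(n^{-1/5})$ of the tuples are generic. Let $\langle\cdot\rangle$ be the average over generic tuples, and abbreviate $R_{ij}=R_{a_ia_j}$.

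Let $F=F_1\cdots F_k$, where each factor is $\tilde R_{ij}$ or its conjugate, with $i\ne j$. A tilde means evaluation at a point $\tilde z\in\{z,z'\}$ that may depend on the factor. Let $F^{(m)}$ be the product without $F_m$. We claim that w.v.h.p.
\begin{equation}\label{eq:wick}
\langle R_{12}F\rangle=\sum_{m:\,F_m=\bar{\tilde R_{1j}}}\langle Q_mF^{(m)}\rangle+O\big(N^{-(k+1)/2-c}\big).
\end{equation}
Here $Q_m$ is the average of $(z\bar{\tilde z})^T\sum_bP^T_{a_1b}R_{ba_2}\bar{\tilde R_{ba_j}}$ over $M_0!$ consecutive times $T\asymp L$, chosen as in Lemma~\ref{lem:paths}(e).

To prove this, let the tuple be generic and let $U^\sigma_{a_1b}\ne0$. Then $|U^\sigma_{a_1b}|^2=P^\sigma_{a_1b}$ and $\partial_bU^\sigma_{a_1b}=0$, and \eqref{eq:der} becomes
\[
\partial_b\tilde R_{ba_j}=\tilde R_{ba_j}+O(\Lambda^2),\qquad\partial_b\tilde R_{ij}=\delta_{i1}\tilde V^\sigma_{a_1b}\tilde R_{ba_j}+O(\Lambda^2).
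\]
Put
\[
\kappa_b=\Big\langle V^\sigma_{a_1b}R_{ba_2}\Big(F-\frac12\sum_{m:\,F_m=\tilde R_{1j}}\tilde V^\sigma_{a_1b}\tilde R_{ba_j}F^{(m)}\Big)\Big\rangle.
\]
The derivative of the second part cancels the terms that come from the unconjugated factors of $F$. Since $\sum_b|U^\sigma_{a_1b}|^3\le3\lambda^\sigma$, we obtain
\[
\sum_b\partial_b\kappa_b=\Big\langle R_{12}F-\sum_{m:\,F_m=\bar{\tilde R_{1j}}}(z\bar{\tilde z})^\sigma F^{(m)}\sum_bP^\sigma_{a_1b}R_{ba_2}\bar{\tilde R_{ba_j}}\Big\rangle+O\big(\Lambda^{k+1}(s^\sigma\Lambda+\lambda^\sigma)\big).
\]
Also $|\kappa|_\infty\le Cs^\sigma\Lambda^{k+1}/n$. By Lemma~\ref{lem:ibp} and Markov's inequality, the average on the right is w.v.h.p.\ at most $L^C\Lambda^{k+1+c}$ in modulus. Lemma~\ref{lem:diff} replaces $\sigma$ by $T$, which proves \eqref{eq:wick}.

We need two facts about $Q_m$. If $F_m=\bar{R_{12}}$, then Lemma~\ref{lem:paths}(e), \eqref{eq:G} and $H_{a_2a_2}=1+O(\Lambda)$ give $Q_m=(1+O(N^{-c}))/(2N)$. If $j\ne2$, then for fixed $a_1$ the $Q_m$ are entries of $\tilde R^*wR$, where $w$ is diagonal and $\|w\|\le C/n$. Their root mean square over $(a_2,a_j)$ is therefore at most $Cn^{-2}\|\tilde R\|\|R\|_{\mathrm{HS}}\le CN^{-3/2}$. So the terms with $j\ne2$ can be absorbed into the error in \eqref{eq:wick}.

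Let $K=R+R^*$, so that $K_{12}=R_{12}+\bar{R_{21}}$. By symmetry and \eqref{eq:wick},
\[
\langle|K_{12}|^{2j}\rangle=2\Re\big\langle R_{12}K_{12}^{j-1}\bar{K_{12}}^{\,j}\big\rangle=\frac jN\langle|K_{12}|^{2j-2}\rangle+O(N^{-j-c}).
\]
The entries of $H$ are bounded and equal those of $K$ at generic pairs. This gives \eqref{eq:frame}.

Next expand $\langle\prod_{i\in\Z/4}K_{i,i+1}K'_{i,i+1}\rangle$ into monomials. After conjugating and relabelling if necessary, each has the form $\langle R_{12}F\rangle$, where no factor of $F$ is $\bar{R_{12}}$ or $\bar{R'_{12}}$. By \eqref{eq:wick} it is $O(N^{-4-c})$. Nongeneric tuples contribute $O(n^{-1/5}\Lambda^8)$ to the average over all tuples. Hence $\|K\circ K'\|^4\le\tr(K\circ K')^4\le Cn^4N^{-4-c}$. The matrix $H\circ H'-K\circ K'$ has bounded entries, and $O(s^\tau)$ nonzero entries in each row and column. This gives \eqref{eq:had}.
\end{proof}

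\subsection{The Cauchy flow}
Let each $\Phi_b$ perform an independent standard Cauchy process modulo $2\pi$, started from the uniform law. The resulting process $U(t)$ is stationary and reversible. Over time $t$, row $b$ is multiplied by a phase $\omega$ with $\E\omega^k=e^{-t|k|}$. Its jumps occur at rate $\nu(d\omega)=2|1-\omega|^{-2}d\omega$, where $d\omega$ is normalized Haar measure.

To \emph{run the flow from scale $N_1$ to scale $N_0$} means to let $\eta=N_1/n-t$ decrease to $N_0/n$, with $\theta$ fixed. Every monomial in the variables $ze^{i\Phi_b}$ is then a martingale. So $G$, $R$ and $H$ are bounded, purely discontinuous martingales. The jumps of $G$ are given by \eqref{eq:jump}, and
\begin{equation}\label{eq:xi}
\int|\xi|^2d\nu=\frac2{H_{bb}},\qquad\int\xi^2d\nu=0.
\end{equation}
The first identity is Poisson's integral. The second holds because $\xi^2/|1-\omega|^2$ extends holomorphically to the disc and vanishes at $0$.

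\begin{lem}[tensor powers along the flow]\label{lem:tensor}
Fix $k\ge1$ and $\epsilon>0$, and run the flow from $N_1\le n^{\epsilon_1}$ to $N_0\ge n^\epsilon$. Let $\cA\ge0$ be an operator on $(\C^n)^{\otimes k}$ that depends only on $U(0)$ and has $\tr\cA\le1$. Then at the final time, $\E\tr(\cA H^{\otimes k})\le C(n/N_1)^k$.
\end{lem}

\begin{proof}
Let $\Psi(t)$ be the supremum of $\E\tr(\cA\bigotimes_iH(\theta_i))$ at time $t$, over deterministic centres $\theta_1,\dots,\theta_k$. Then $\Psi(0)\le C(n/N_1)^k$. By It\^o's formula, the time derivative of such an expectation is
\[
\sum_{J\subset\{1,\dots,k\},\,|J|\ge2}\ \E\sum_b\int\tr\Big(\cA\bigotimes_{i\in J}\Delta_bH(\theta_i)\otimes\bigotimes_{i\notin J}H(\theta_i)\Big)d\nu.
\]
The sum over $b$ is always $O(n^C)$, so we may restrict to events of very high probability at a cost $O(1)$. Thus we assume $|\xi|\le C|1-\omega|$, by Proposition~\ref{prop:polylog} and Lemma~\ref{lem:H}. By \eqref{eq:jump} and Cauchy--Schwarz, it then suffices to bound, for $j=|J|\ge2$, the positive operators
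\[
\Sigma=\sum_b\bigotimes_{i\in J}f_i(U)e_be_b^*f_i(U)^*,\qquad f_i(U)\in\{G(\theta_i),\,G(\theta_i)^*-1\}.
\]

Divide the circle into equal arcs of length between $\eta$ and $2\eta$, with centres $\vartheta_\alpha$ and spectral projections $\Pi_\alpha\le C\eta H(\vartheta_\alpha)$. Let $\gamma_{i\alpha}$ be the supremum of $|f_i|$ on arc $\alpha$. Then $\sum_\alpha\gamma_{i\alpha}\le CL/\eta$, and Cauchy--Schwarz gives
\[
f_i(U)e_be_b^*f_i(U)^*\le\frac{CL}\eta\sum_\alpha\gamma_{i\alpha}^{-1}f_i(U)\Pi_\alpha e_be_b^*\Pi_\alpha f_i(U)^*.
\]
The Gram matrix of the vectors $\bigotimes_{i\in J}\Pi_{\alpha_i}e_b$, indexed by $b$, is the entrywise product of the $\Pi_{\alpha_i}$. On positive matrices this product is monotone and satisfies Schur's bound $\|M\circ M'\|\le\|M\|\max_aM'_{aa}$. So by \eqref{eq:had}, w.v.h.p.
\[
\sum_b\bigotimes_{i\in J}\Pi_{\alpha_i}e_be_b^*\Pi_{\alpha_i}\le C\eta^{j-1}N^{-c}\bigotimes_{i\in J}\Pi_{\alpha_i}.
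\]
Combining these bounds gives
\[
\Sigma\le\frac{CL^jN^{-c}}\eta\bigotimes_{i\in J}\sum_\alpha\eta\gamma_{i\alpha}H(\vartheta_\alpha).
\]
The weights $\eta\gamma_{i\alpha}$ are deterministic and sum to $O(L)$. Hence the derivative is at most $CL^{2k}N^{-c}\eta^{-1}\Psi(t)+C$. Since $N\ge n^\epsilon$, we have $\int L^{2k}N^{-c}\,d\eta/\eta=o(1)$, and Gr\"onwall's inequality completes the proof.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:gauss}}
For $j\in\{q,q+1\}$, let $\mathcal D$ be the projection in $(\C^n)^{\otimes j}$ onto the span of the $e_a^{\otimes j}$. Let $\mathcal S$ be the sum of the $j!$ permutations of the factors, and let $\cT=n^{j-1}\mathcal D-\mathcal S$. Then
\[
\langle\phi^{\otimes j},\cT\phi^{\otimes j}\rangle=n^{j-1}|\phi|_{2j}^{2j}-j!\,|\phi|_2^{2j}.
\]
The computation behind Welch's bound \cite{Welch} gives
\[
\tr(\cT H^{\otimes j})^2=n^{2j-2}\sum_{a,a'}|H_{aa'}|^{2j}-2\,j!\,n^{j-1}\sum_a\big((H^2)_{aa}\big)^j+j!\tr\big(\mathcal S(H^2)^{\otimes j}\big).
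\]
We evaluate this at the scale $N_2=n^{\epsilon_{q+1}}$. By \eqref{eq:frame}, up to relative errors $O(N_2^{-c})$, the first term is $j!(n/\eta)^j$ and $\tr H^2$ is $n/\eta$. By Jensen's inequality the second term is at most $-2\,j!(\tr H^2)^j$. Since $\|H\|\le C/\eta$, the third is $j!(\tr H^2)^j(1+O(1/N_2))$. So the total is at most $C(n/\eta)^jN_2^{-c}$.

Let $\Pi$ be the spectral projection of $U(0)$ onto $[\theta-N_2/n,\theta+N_2/n]$. Since $\Pi\le C\eta H$, w.v.h.p.\ the operator $\Pi^{\otimes j}\cT\Pi^{\otimes j}$ has rank at most $CN_2^j$ and squared Hilbert--Schmidt norm at most $CN_2^{j-c}$. Its trace norm is then at most $N_2^{j-c_1}$, for some $c_1\in(0,1)$. Let $\cA$ be its absolute value when this bound holds, and $0$ otherwise.

Put $\gamma=c_1/(2q+2)$, and run the flow from $N_1=N_2^{1-\gamma}$ to $N_0=n^\epsilon$, where $\epsilon$ is small. Let $\Pi'$ be the spectral projection of the final matrix $U'$ onto $[\theta-N_0/n,\theta+N_0/n]$. Lemma~\ref{lem:tensor}, applied to a multiple of $\cA^{\otimes k}$, gives for every fixed $k$
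\[
\big\|\tr(\cA\,\Pi'^{\otimes j})\big\|_k\le C_k(N_0/N_1)^jN_2^{j-c_1}\le C_kN_0^jN_2^{-c_1/2}.
\]
So if $\epsilon$ is small, then w.v.h.p.\ every unit vector $\phi$ in the range of $\Pi'$ satisfies
\begin{equation}\label{eq:proj}
n^{j-1}|\Pi\phi|_{2j}^{2j}=j!\,|\Pi\phi|_2^{2j}+O(n^{-c})\quad(j=q,q+1),\qquad n|\phi|_\infty^2\le CN_0.
\end{equation}
The last bound comes from Proposition~\ref{prop:polylog}.

Let $\cB$ be the event that some unit vector in the range of $\Pi'$ violates \eqref{eq:gauss}. On $\cB$, choose such a $\phi$ as a measurable function of $U'$. By reversibility, given $U'$, the expected spectral measure of $\phi$ for $U(0)$ is its spectral measure for $U'$ convolved with a Poisson kernel of width at most $N_1/n$. Hence, with conditional probability at least $1/2$, the vector $v=\sqrt n(\phi-\Pi\phi)$ has $|v|_{(2)}^2\le CN_2^{-\gamma}$.

Suppose that this bound and \eqref{eq:proj} both hold. Then $|v|_{(2q+2)}\le C\sqrt{N_0}$, and H\"older's inequality gives $|v|_{(2q)}\le CN_2^{-\gamma/(2q^2)}\sqrt{N_0}$. This is at most $n^{-c}$ for small $\epsilon$. So $\phi$ satisfies \eqref{eq:gauss} if $\delta_q$ is small, a contradiction. Thus $\PP(\cB)$ is at most twice the probability that \eqref{eq:proj} fails. Take $\delta_q\le\epsilon$ and a union bound over a grid of $\theta$. \qed

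\section{Proof of Theorem~\ref{thm:random}}\label{sec:random}

\subsection{Columns of the resolvent}\label{sub:col}
Let $\delta_*=\min(\delta_2,\delta_4)$ and $N_*=n^{\delta_*/20}$. For $z$ of scale $1\le N\le N_*$, let $\Pi$ project onto the arc of length $n^{\delta_*-1}$ centred at $\theta$. Assume the events of Proposition~\ref{prop:polylog} and of Proposition~\ref{prop:gauss} with $q=2,4$.

By $\mu_x(J)\le C|J|$ and Cauchy--Schwarz, the entries of $(1-\Pi)G$ are $O(L)$, and its rows and columns have squared norm $O(n^{1-\delta_*})$. Therefore
\begin{equation}\label{eq:far}
|(G-1)e_y-\Pi Ge_y|_{(8)}+|G^*e_y-\Pi G^*e_y|_{(8)}\le1/N_*.
\end{equation}
The vectors $\Pi Ge_y$ and $\Pi G^*e_y$ have squared norm at most $CH_{yy}/\eta$, and \eqref{eq:gauss} with $q=4$ applies to them. We conclude that, for $r=2,4$,
\begin{equation}\label{eq:col}
\sum_b|G_{xb}(G-1)_{by}|^r\le C\big(1+\max_bH_{bb}\big)^r\,nN^{-r}.
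\end{equation}

\subsection{The resolvent at scale $\log n$}

\begin{prop}\label{prop:sharp}
For each $D$ there is $A$ such that, with probability at least $1-n^{-D}$, every $z$ of scale $N\ge A^3L$ satisfies $\max_{x,y}|R_{xy}|\le A\sqrt{L/N}+n^{-c}$.
\end{prop}

\begin{proof}
Proposition~\ref{prop:polylog} covers $N\ge N_*/2$. Let $D'=D+20$. Let $\pi(N)$ be the supremum, over $z$ of scale in $[N,N_*]$, of the probability that $H_{bb}\notin[c_0,1/c_0]$ for some $b$. By Proposition~\ref{prop:polylog} and Lemma~\ref{lem:H}, $\pi(L^{C_2})\le e^{-L^2}$.

Fix $1\le N\le N_*/2$ and run the flow from $N_*$ to $N$. Let $[R_{xy}]$ be the sum of the squared moduli of the jumps of $R_{xy}$. Let $\langle R_{xy}\rangle=\int\Gamma_{xy}\,dt$ be its compensator, where $\Gamma_{xy}=\sum_b\int|\Delta_bR_{xy}|^2d\nu$. The polynomial $G_{xy}-R_{xy}$ involves $O(s^\tau)$ phases and has bounded partial derivatives, by Lemma~\ref{lem:paths}(b). So \eqref{eq:jump} and \eqref{eq:xi} give
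\[
\Gamma_{xy}\le4\sum_bH_{bb}^{-1}|G_{xb}(G-1)_{by}|^2+Cn^{1/5}.
\]
Consider a time at which the scale is $N'$. By \eqref{eq:col} and Harnack's inequality, $\max_{x,y}\Gamma_{xy}\le Cn/N'^2$ outside an event of probability $\pi(2N)+n^{-D'}$. Applying Harnack's inequality from the scale $L^{C_2}$ shows that w.v.h.p.\ the maximum is at most $L^Cn/N'^2$. It is always at most $n^C$. Since $\int nN'^{-2}dt\le1/N$, Markov's inequality for the contribution of the exceptional events gives
\begin{equation}\label{eq:bracket}
\PP\Big(\max_{x,y}\langle R_{xy}\rangle>v\Big)\le L^C\big(\pi(2N)+n^{-D'}\big),\qquad v:=C/N.
\end{equation}

We use the following inequality from \cite{BJY}. For a real square-integrable martingale $M$ started at $0$,
\[
\PP\big(|M_t|\ge u,\ [M]_t+\langle M\rangle_t\le w\big)\le2e^{-u^2/(2w)}.
\]
It follows from $e^{y-y^2/2}\le1+y+y^2/2$, which makes $\exp(aM-\frac{a^2}2([M]+\langle M\rangle))$ a supermartingale for all real $a$.

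Let $\cB$ be the event that $\max_{x,y}|R_{xy}|>u+\Lambda(N_*)$ at the final time. Let $(x_*,y_*)$ attain the maximum. Both are determined by the final matrix $U'$. Given $U'$, the reversed process is again a Cauchy process, and it has the same squared jumps and the same rates $\Gamma_{xy}$. Stop it when the compensator for $(x_*,y_*)$ exceeds $v$. Markov's inequality then gives
\[
\PP\big([R_{x_*y_*}]>2v,\ \langle R_{x_*y_*}\rangle\le v\,\big|\,U'\big)\le\tfrac12.
\]
Now use Proposition~\ref{prop:polylog} at time $0$, and the martingale inequality for the real and imaginary parts of all entries. We get
\[
\PP(\cB)\le\tfrac12\PP(\cB)+\PP\Big(\max_{x,y}\langle R_{xy}\rangle>v\Big)+e^{-L^2}+4n^2e^{-u^2/(12v)}.
\]
With $u=\frac A2\sqrt{L/N}$ and $A$ large, \eqref{eq:bracket} yields
\begin{equation}\label{eq:rec}
\PP(\cB)\le L^C\big(\pi(2N)+n^{-D'}\big).
\end{equation}

If $A$ is large and $N\ge A^3L$, then $u+\Lambda(N_*)\le c_0$. So Lemma~\ref{lem:H} and \eqref{eq:rec} give $\pi(N)\le L^C(\pi(2N)+n^{-D'})$. After $O(\log L)$ iterations, $\pi(A^3L)\le n^{-D'+1}$. Insert this in \eqref{eq:rec} and take a union bound over a grid of mesh $n^{-5}$.
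\end{proof}

\subsection{Projection matrix estimates: proof of part (a)}
Work on the event of Proposition~\ref{prop:sharp}, and let $\eta_0=A^3L/n$. Then $H_{xx}\le C$ for $\eta\ge\eta_0$, so $\mu_x(J)\le C(|J|+\eta_0)$ for every arc $J$. This settles the case $|I|\le2\pi\eta_0$.

For longer arcs, convolve $\one_I$ with the Poisson kernel of width $\eta_0$. At distance $\rho$ from the endpoints of $I$, this changes it by at most $C\min(1,\eta_0/\rho,\eta_0|I|/\rho^2)$. Hence
\[
\Big|\mu_x(I)-\frac1{2\pi}\int_IH_{xx}(e^{-\eta_0-i\theta})\,d\theta\Big|\le C\eta_0\log\frac{|I|}{\eta_0}\le C\sqrt{\eta_0|I|}.
\]
Now $H_{xx}=1+O(\lambda^{\ell(x)})+2\Re R_{xx}$, and $R_{xx}$ is holomorphic in $\eta+i\theta$. We replace its integral over $I$ by the integral over the other three sides of the rectangle $\{\eta_0\le\eta\le|I|/2\pi,\ \theta\in I\}$. By Proposition~\ref{prop:sharp} the result is $O(\sqrt{|I|L/n}+|I|n^{-c})$. \qed

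\subsection{Coordinates that fail the law: proof of part (b)}
The law of $U$ is invariant under multiplication by a phase, so we may centre $I$ at $\theta=0$. Let $k=\lfloor L/10\rfloor$. By \eqref{eq:loops} and the degree bound, we can greedily choose a set $W$ of $4^k$ vertices such that $\dist(x,x')\ge\tau$ for all $x,x'\in W$, including $x=x'$.

Let $N=\beta L$, where $\beta$ is a large constant. The constants $c,C$ below do not depend on $\beta$. Call a matrix \emph{good} if it lies in the events of Section~\ref{sub:col} and of Proposition~\ref{prop:sharp} with $D=100$. For a good matrix, at scales in $[N,2N]$,
\begin{equation}\label{eq:W}
|H_{xx'}-\delta_{xx'}|\le C\beta^{-1/2}\qquad(x,x'\in W).
\end{equation}
Matrices that are not good contribute negligibly to all expectations below.

Run the flow from $2N$ to $N$ and divide its duration into $k$ equal rounds. At the start of each round, pair up the surviving vertices of $W$. At its end, keep from each pair the vertex with the smaller $H_{xx}$.

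Let $M$ be the increment of $H_{xx}-H_{x'x'}$ over a round in which $x$ and $x'$ are paired. Its jumps are $2\Re(\xi u_b)$, where $u_b=G_{xb}(G-1)_{bx}-G_{x'b}(G-1)_{bx'}$. By \eqref{eq:xi}, its variance grows at the rate $4\sum_b|u_b|^2/H_{bb}$. We claim that this rate is comparable to $n/N^2$ when the current matrix is good.

The upper bound is \eqref{eq:col}. For the lower bound, let $Y=\Pi G(e_xe_x^*-e_{x'}e_{x'}^*)G\Pi$. By \eqref{eq:far}, the vector $u$ differs from the diagonal of $Y$ by $O(1/N_*)$ in the norm $|\cdot|_{(2)}$. Polarizing \eqref{eq:gauss} with $q=2$, and then using \eqref{eq:G} and \eqref{eq:W}, gives
\[
n\sum_b|Y_{bb}|^2=\|Y\|_{\mathrm{HS}}^2+|\tr Y|^2+o(\eta^{-2})\ge\frac{H_{xx}^2+H_{x'x'}^2-2|H_{xx'}|^2-o(1)}{4\eta^2}\ge\frac c{\eta^2}.
\]
This proves the claim.

A round lasts for time $N/(nk)$, so $\E M^2\ge c/(Nk)$. The Burkholder--Rosenthal inequality, Lemma~\ref{lem:H} and \eqref{eq:col} with $r=4$ give
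\[
\E M^4\le C\,\E\langle M\rangle^2+C\,\E\sum|\Delta M|^4\le\frac C{(Nk)^2}+\frac C{N^3k}\le\frac C{(Nk)^2}.
\]
By H\"older's inequality, $\E|M|\ge c(Nk)^{-1/2}$. Since $M$ has conditional mean zero, $\E|a+M|\ge\frac12\E|M|$ for any $a$ known at the start of the round. Each $H_{xx}$ is a martingale of mean one, and $\min(a,a')=\frac12(a+a'-|a-a'|)$. So each round lowers the expected average of $H_{xx}$ over the survivors by at least $c(Nk)^{-1/2}$.

At the end this expected average is at most $1-8\delta'$, where $\delta'=c\beta^{-1/2}$. In view of \eqref{eq:W}, the expected fraction of the $2^k$ survivors with $H_{xx}\le1-4\delta'$ is at least $c$.

Let $\Theta$ be independent of the flow, with the Poisson density of width $\eta=N/n$. Choose $\beta$ so large that $|I|/\eta\le A_0/\beta$ is a small multiple of $\delta'$. If $H_{xx}\le1-4\delta'$ at $\theta=0$, then Harnack's inequality gives
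\[
\E_\Theta\,\frac{2\pi}{|I|}\mu_x(I+\Theta)=\frac1{|I|}\int_IH_{xx}(e^{-\eta-i\theta})\,d\theta\le\Big(1+\frac{C|I|}\eta\Big)(1-4\delta')\le1-2\delta'.
\]
By Markov's inequality, $\mu_x(I+\Theta)\le(1-\delta')|I|/2\pi$ with probability at least $\delta'$ in $\Theta$. So with probability at least $c\delta'$, this inequality holds for at least $c\delta'2^k\ge n^{1/20}$ coordinates. The final matrix multiplied by $e^{-i\Theta}$ has the law of $U$, which proves (b). \qed

\section{The maps $du\pmod 1$ with $n=d^K$}\label{sec:ex}

In this section we prove Theorem~\ref{thm:ex}. Label the cells by their base $d$ digits, so that the edges are $x=(w_0,\dots,w_{K-1})\to y=(w_1,\dots,w_K)$. Let $\omega=e^{2\pi i/d}$ and $\gamma(w)=e^{\pi iw(w+d)/d}$. The function $\gamma$ is well defined on $\Z/d$ and satisfies $\gamma(w+w')=\gamma(w)\gamma(w')\omega^{ww'}$. It follows that $|\sum_w\gamma(w)|=\sqrt d$. For integers $a_0,\dots,a_{K-1}$ and $a_K=1$, define on edges
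\begin{equation}\label{eq:quad}
U_{xy}=d^{-1/2}\gamma(w_0)^{a_0}\omega^{w_0(a_1w_1+\dots+a_Kw_K)}.
\end{equation}
For fixed $w_1,\dots,w_{K-1}$ this is a Fourier matrix times a diagonal unitary, so $U$ is a quantization. The choice $a_0=\dots=a_{K-1}=0$ gives the Walsh-quantized baker's map of \cite{AN}, up to conventions.

\subsection{A short period: proof of part (a)}
Take all $a_j=1$. Closed paths of length $2K+1$ at $x$ correspond to cyclic words $(w_0,\dots,w_{2K})$ that begin with $x$. Along such a path, each product $w_iw_j$ with $i<j$ occurs exactly once in the exponent of $\omega$. So the total phase is $\gamma(\sum_iw_i)$, and
\[
U^{2K+1}_{xx}=d^{-(2K+1)/2}\,d^K\sum_{w\in\Z/d}\gamma(w).
\]
This has modulus one and does not depend on $x$. Thus $U^{2K+1}$ is a scalar, and it equals $1$ after $U$ is multiplied by a phase. An open arc between consecutive $(2K+1)$th roots of unity then has $\mu_x(I)=0$ for all $x$. \qed

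\begin{rmk}\label{rmk:tower}
Let $\beta=j/d^k\in(0,1]$. Define a map of $[0,1+\beta]$ by $u\mapsto u+1$ on $[0,\beta)$ and $u\mapsto du\pmod1$ elsewhere. After rescaling, it is an ergodic map satisfying our conditions, with slopes $1$ and $d$ and entropy $h=(\log d)/(1+\beta)$.

To quantize it in dimension $n=(1+\beta)d^K$, start from the matrix above. For each cell $x$ in $[0,\beta)$, move row $x$ to the translated cell $x'$ and put a single $1$ in position $(x,x')$. A fixed vector $\psi$ of the old matrix extends to one of the new matrix by $\psi_{x'}=\psi_x$. For a suitable overall phase of the old matrix, the eigenvalue $1$ therefore has multiplicity at least $d^K/(2K+1)\sim hn/(2\log n)$. So the constant in Corollary~\ref{cor:weyl} and Theorem~\ref{thm:all}(b) is optimal for these maps too.
\end{rmk}

\subsection{A long period: proof of part (b)}
As for quantum cat maps \cite{KR}, a long period will force equidistribution. Let $d$ be prime and let $\alpha\in\F_{n^2}$ have multiplicative order $n+1$. Then $\alpha$ has degree $2K$ over $\F_d$, and $\alpha^n=\alpha^{-1}$. So its minimal polynomial has the form $f(X)=\sum_{|j|\le K}a_{|j|}X^{K+j}$ with $a_K=1$. We use these coefficients in \eqref{eq:quad}.

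For $0\le j<K$, let $Z_j$ be multiplication by $\omega^{w_j}$, and let $X_j$ substitute $w_j+1$ for $w_j$. Products of these operators, taken up to phases, form an orthogonal basis $(W_v)_{v\in\F_d^{2K}}$ of the $n\times n$ matrices. Put $Z_K=UZ_{K-1}U^{-1}$ and $X_K=1$. From \eqref{eq:quad} we read off, for $1\le j\le K$,
\[
Z_j=UZ_{j-1}U^{-1},\qquad X_j=Z_0^{a_j}\,UX_{j-1}U^{-1},\qquad X_0=\gamma(1)^{a_0}Z_0^{a_0}Z_1^{a_1}\cdots Z_K^{a_K}.
\]
Thus conjugation by $U$ permutes the $W_v$, up to phases, by a linear map. The relations show that the vector of $Z_0$ is cyclic for this map and is annihilated by $f$. So we may identify $\F_d^{2K}$ with $\F_{n^2}$ in such a way that the map is multiplication by $\alpha$. The diagonal $W_v$ then correspond to $\mathcal L=\{g(\alpha):g\in\F_d[X],\ \deg g<K\}$.

Conjugation by $U^{n+1}$ multiplies $W_v$ by a character of $v$. This character is invariant under $\alpha$, hence trivial. So $U^{n+1}$ is a scalar, which we normalize to $1$. For $1\le t\le n$, multiplication by $\alpha^t$ fixes only $v=0$. So $|\tr U^t|^2$, which is the trace of conjugation by $U^t$, equals $1$. By Parseval's identity the multiplicities $m_j$ satisfy $\sum m_j^2=(n^2+n)/(n+1)=\sum m_j$. The spectrum is therefore simple, and the projection $\Pi$ onto $I$ has $\tr\Pi=n|I|/2\pi+O(1)$.

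Since $\Pi$ commutes with $U$, the moduli of its coefficients in the basis $(W_v)$ are constant on the orbits of $\alpha$. Each nonzero orbit has $n+1$ elements. If each meets $\mathcal L$ in at most $r$ points, then
\[
\sum_x\Big|\Pi_{xx}-\frac{\tr\Pi}n\Big|^2\le\frac r{n+1}\|\Pi\|_{\mathrm{HS}}^2=\frac r{n+1}\tr\Pi.
\]
The norm $v^{n+1}$ is constant on an orbit, and it equals $g(\alpha)g(\alpha^{-1})$ at $v=g(\alpha)$. It determines the polynomial $X^{K-1}g(X)g(1/X)$, whose degree is less than $2K$. So within one orbit, all the $g$ divide a fixed nonzero polynomial of degree less than $2K$. The divisor bound in $\F_d[X]$ gives $r=n^{o(1)}$, which completes the proof. \qed

\end{document}
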